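\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Blow up in general domains for a Parabolic-Elliptic Chemotaxis System with gradient dependent chemotactic coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for
$$u_t-\Delta u=-\dv(\chi u|\nabla v|^{p-2}\nabla v),\qquad -\Delta v=u-M,$$
in a smooth bounded domain of $\R^N$. For $2\le N\le 9$ we prove that finite time blow up occurs in every domain, for every $p>N/(N-1)$, every $\chi>0$ and every mass. No symmetry is assumed. The blow up set is any prescribed finite set, and we determine the rate and the profile. In higher dimensions the same holds under an explicit condition on $(N,p)$. When that condition fails, we construct solutions which blow up on spheres in domains with a partial rotational symmetry, in particular in balls.
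\end{abstract}

\section{Introduction}

Many cells move up the gradient of a chemical which they release themselves. In the model of Keller and Segel \cite{KS} their velocity is proportional to that gradient, and the density may become unbounded in finite time; see J\"ager and Luckhaus \cite{JL} for radial solutions and Nagai \cite{Na} for nonradial solutions in planar domains. Models with flux limitation replace the linear response by a nonlinear one, and one asks which responses still allow blow up.

We consider, in a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$, the problem
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t-\Delta u=-\dv(u\F(\nabla v)),& x\in\Omega,\ t>0,\\[1mm]
-\Delta v=u-M,& x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0,& x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),& x\in\Omega,
\end{array}\right.
\end{equation}
where $M$ is the mean value of $u_0\geq 0$. The main example is $\F(X)=\chi|X|^{p-2}X$, with $\chi>0$ and $p>1$. More generally, $\F$ is continuous, of the form $f(|X|)X$ for $X\neq0$, and
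\begin{equation}\label{F}
\big|\F(X)-\chi|X|^{p-2}X\big|\le C(1+|X|)^{p-1-\delta}\quad\mbox{for some }\delta\in(0,p-1].
\end{equation}
This includes the regular response $\F(X)=\chi(1+|X|^2)^{(p-2)/2}X$.

Negreanu and Tello \cite{NT} for the first response, and Winkler \cite{W} for the second, proved boundedness in arbitrary domains when $p<N/(N-1)$. Tello \cite{T} obtained blow up for the first response when $\Omega$ is the unit ball, $N>2$, $N/(N-1)<p<2$, $M>6$, $\chi$ is large and $u_0$ is radial and concentrated. For the second response, Winkler \cite{W} obtained blow up of radial solutions in a ball in the same range of $p$ and $N$, for any mass. Later extensions concern source terms \cite{MVY}, nonlinear diffusion, indirect signal production and the critical exponent; see Zhou and Liu \cite{ZL} and the references therein. To our knowledge, all blow up results for $p\ne2$ are radial. They rely on the scalar equation for the accumulated mass. The moment identities which handle nonradial solutions for $p=2$ use the linearity of $\F$.

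In this article we remove the radial symmetry. We write $p'=p/(p-1)$, so that $p>N/(N-1)$ means $p'<N$, and we define
$$
N^*(p):=\left\{\begin{array}{ll}
p'+\dfrac{4}{2-p},&1<p<2,\\[3mm]
p'+\dfrac{16}{4-p},&2<p<4,\\[3mm]
\infty,&p=2\mbox{ or }p\ge4.
\end{array}\right.
$$
Notice that $N^*(p)\ge10$, with equality only for $p=4/3$.

A \emph{solution} on $[0,T)$ is a nonnegative $u\in C(\overline\Omega\times[0,T))$ such that $v(\cdot,t)$ solves the Neumann problem in (\ref{sys}) and
$$\int_0^T\!\!\int_\Omega\big(u(\zeta_t+\Delta\zeta)+u\F(\nabla v)\cdot\nabla\zeta\big)+\int_\Omega u_0\zeta(\cdot,0)=0$$
for all smooth $\zeta$ with $\partial_\nu\zeta=0$ which vanish near $t=T$. For smooth $\F$ this is the unique classical solution of \cite[Proposition 2.1]{W}. If $\F$ is not locally Lipschitz we make no claim of uniqueness.

\begin{theorem}\label{t1}
Let $N\ge2$, $p>N/(N-1)$, $\chi>0$, $M>0$, and assume (\ref{F}).
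\begin{itemize}
\item[(a)] Let $N<N^*(p)$, which always holds if $N\le9$. For every smooth bounded domain $\Omega$ and every nonempty finite set $\Sigma\subset\Omega$, problem (\ref{sys}) has a solution of mean $M$ which blows up at a finite time $T$, with blow up set $\Sigma$. For $1\le m<N/p'$, the initial data of such solutions are dense in the set of nonnegative functions in $L^m(\Omega)$ with mean $M$.
\item[(b)] If $\Omega$ is a ball, a solution of mean $M$ which blows up at a finite time $T$ exists in every dimension $N$.
\end{itemize}
In both cases $(T-t)^{p'/2}\|u(t)\|_{L^\infty(\Omega)}$ has a finite positive limit as $t\to T$.
\end{theorem}

Together with \cite{NT,W}, this shows that $N/(N-1)$ is the critical exponent in \emph{every} smooth bounded domain of dimension $2\le N\le9$.

Theorem \ref{t1} follows from a more precise result. Let $n\le N$ be an integer and $d=N-n$. If $d\ge1$, we write $x=(x',x'')\in\R^{n-1}\times\R^{d+1}$. We call a set or a function \emph{invariant} if it is invariant under $O(d+1)$ acting on $x''$, and we call \emph{orbit} a sphere $\{x'=x_0',\ |x''|=R\}$ with $R>0$. If $d=0$, invariance is no restriction and orbits are points.

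\begin{theorem}\label{t2}
Assume (\ref{F}), $p'<n\le N$ and $n<N^*(p)$. There are $\sigma>0$ and a positive function $U\in C^1([0,\infty))$, with $r^{p'}U(r)\to L\in(0,\infty)$ as $r\to\infty$, with the following property.

Let $\Omega$ be invariant, let $\Sigma\subset\Omega$ be a nonempty finite union of orbits, and let $w\in C^\infty(\overline\Omega)$ be invariant and nonnegative, with mean $M>0$. Let $1\le m<n/p'$ and $\varepsilon>0$. Then there are $T\in(0,\varepsilon)$ and a nonnegative $u_0\in C^1(\overline\Omega)$ of mean $M$, with $\|u_0-w\|_{L^m(\Omega)}<\varepsilon$, for which (\ref{sys}) has a solution on $[0,T)$ satisfying
\begin{equation}\label{asym}
\left|u(x,t)-\frac{\chi^{-1/(p-1)}}{(T-t)^{p'/2}}\,U\Big(\frac{\dist(x,\Sigma)}{\sqrt{T-t}}\Big)\right|\le C\big(\dist(x,\Sigma)^2+T-t\big)^{-(p'-\sigma)/2}
\end{equation}
in $\Omega\times[0,T)$.
\end{theorem}

We leave open the case of a domain without symmetry when $N\ge N^*(p)$, which can only happen for $N\ge10$. The bound $N^*(p)$ enters only through the existence of the profile $U$. For $p<2$ it is exactly the threshold for profiles whose averages over balls are nonincreasing (Proposition \ref{sharp}). We do not treat $p=N/(N-1)$. Also, our data are constructed. In contrast with the radial criteria of \cite{T,W}, we do not obtain an open set of them.

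The proof transplants a backward self-similar solution of $\R^n$ into $\Omega$, and it draws on several ideas known for $p=2$. In that case profiles were found by shooting by Herrero, Medina and Vel\'azquez \cite{HMV} and by Brenner et al.\ \cite{B}. Their stability in the whole space, up to finitely many directions, is studied in \cite{CZ,LZ,LSZ}. Compactly supported data were obtained from such a stability result by Li and Zhou \cite{LZ}. Blow up on circles in $\R^3$, with a different rate, is constructed in \cite{HNS,BDPM}, and our splitting into an inner and an outer problem is a simple form of the gluing method used in \cite{BDPM}. Radial self-similar solutions of the flux limited equation are studied by Kohatsu and Senba \cite{KoS}. We have not been able to compare their range of parameters with ours, so Proposition \ref{profile} may overlap with their work. Proposition \ref{sharp} is in the spirit of Bizo\'n and Wasserman \cite{BW}.

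Section \ref{s2} reduces the profile equation to a first order system, and Section \ref{s3} solves it by shooting. Section \ref{s4} treats the linearized problem. Section \ref{s5} sets up a fixed point problem in $\Omega$, and Section \ref{s6} completes the proofs. The key point is that we never locate the spectrum of the linearized operator. A compactness argument provides a spectral gap, and this is enough even though $|X|^{p-2}X$ is only H\"older continuous for $p<2$.

Multiplying $u$ and $v$ by $\chi^{1/(p-1)}$, we may assume that $\chi=1$. Throughout,
$$q=p-1,\qquad a=p'=1+\frac1q,\qquad \beta=n-a>0,\qquad F(X)=|X|^{q-1}X,$$
and $\langle y\rangle=(1+|y|^2)^{1/2}$. We shall often use that $qa=p$.

\section{Equation of the mass accumulation for self-similar solutions}\label{s2}

We look for a radial function $U$ in $\R^n$ such that
\begin{equation}\label{ode}
U'+UE^q=\frac12(rU-\beta E),\qquad E(r):=r^{1-n}\int_0^rU(\tau)\tau^{n-1}d\tau .
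\end{equation}
A \emph{profile} is a positive solution on $[0,\infty)$ such that $r^aU(r)$ has a finite positive limit as $r\to\infty$.

For $\alpha>0$ we prescribe $U(0)=n\alpha^{1/q}$. Since $nE/r$ is an average of $U$, the contraction principle gives a unique solution near $r=0$, which depends continuously on $\alpha$. We introduce
$$s=\log r,\qquad Z=rE^q,\qquad Y=\frac{rU}{E}-\beta,$$
and denote $d/ds$ by a dot. Using $E'=U-(n-1)E/r$, equation (\ref{ode}) becomes
\begin{equation}\label{ZY}
\dot Z=qYZ,\qquad \dot Y=\frac{r^2}{2}Y-(Y+\beta)(Y+Z-a).
\end{equation}
As $s\to-\infty$ we have $Z/(\alpha r^p)\to1$ and $Y\to a$, locally uniformly in $\alpha$. We follow the solution on the maximal interval $(-\infty,s_\alpha)$ on which $Y>-\beta$, that is, $U>0$.

We use the following remark several times.
\begin{equation}\label{star}
\mbox{If $f(-\infty)=0$, and $\dot f<0$ wherever $f\ge0$, then $f<0$.}
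\end{equation}
Applied to $Y-a-r^2/2$, it gives
\begin{equation}\label{up}
Y<a+\frac{r^2}2,\qquad\mbox{and hence}\qquad Z\le\alpha r^pe^{qr^2/4}.
\end{equation}
Therefore either $s_\alpha=\infty$, or $Y$ reaches $-\beta$ at $s_\alpha$, with $\dot Y=-\beta r^2/2<0$ there. The zeros of $Y$ are simple, because $\dot Y=-\beta(Z-a)$ at such a point and $(Z,Y)=(a,0)$ is a constant solution.

\begin{lemma}\label{bounded}
If $s_\alpha=\infty$ and $Z$ is bounded, then $Y=O(r^{-2})$ as $r\to\infty$ and $U$ is a profile.
\end{lemma}
\begin{proof}
For large $r$ we have $\dot Y>0$ wherever $Y=1$. If $Y\ge1$ at some large $r$, this inequality persists and $Z$ is unbounded. So $-\beta<Y<1$ for large $r$, and $\frac{d}{ds}(e^{-r^2/4}Y)=O(e^{-r^2/4})$. Integration over $(s,\infty)$ gives $Y=O(r^{-2})$. Then $Z$ has a positive limit by (\ref{ZY}), and so does $r^aU=Z^{1/q}(Y+\beta)$.
\end{proof}

\begin{lemma}\label{small}
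Let $Z_0>a$ and $R_0>0$. If $\alpha$ is small, then $Z$ reaches $Z_0$ at some $r>R_0$, and $Y>1$ up to that point.
\end{lemma}
\begin{proof}
We may assume that $R_0^2>2(1+\beta)Z_0$. By (\ref{up}), $Z<a-1$ for $r\le R_0$ if $\alpha$ is small. Where $Y=1$ we have $\dot Y=r^2/2+(1+\beta)(a-1-Z)$. This is positive if $r\le R_0$, and also if $r\ge R_0$ and $Z\le Z_0$. Hence $Y>1$ and $\dot Z>qZ$ as long as $Z\le Z_0$.
\end{proof}

\begin{lemma}\label{large}
As $\alpha\to\infty$, we have $s_\alpha\to\infty$ and $(Z,Y)\to(a,0)$ locally uniformly in $s\in\R$.
\end{lemma}
\begin{proof}
The function
$$\mathcal V=\frac1q\Big(Z-a-a\log\frac Za\Big)+Y-\beta\log\Big(1+\frac Y\beta\Big)$$
is nonnegative and proper on $\{Z>0,\ Y>-\beta\}$, and vanishes only at $(a,0)$. By (\ref{ZY}),
\begin{equation}\label{lyap}
\dot{\mathcal V}=-Y^2\Big(1-\frac{r^2}{2(Y+\beta)}\Big).
\end{equation}
Write $U(r)=\alpha^{1/q}\hat U(\alpha^{1/p}r)$. Then $\hat U(0)=n$, and $\hat U$ solves (\ref{ode}) with the right hand side multiplied by $\alpha^{-2/p}$. As $\alpha\to\infty$, it converges locally uniformly to the solution with zero right hand side. For the latter, (\ref{ZY}) and (\ref{lyap}) hold without the terms in $r^2$, so its trajectory tends to $(a,0)$ by LaSalle's principle.

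Let $\epsilon>0$ be so small that $Y\ge-\beta/2$ on $\{\mathcal V\le\epsilon\}$. For large $\alpha$, the trajectory of $U$ enters $\{\mathcal V<\epsilon\}$ at a radius $O(\alpha^{-1/p})$. By (\ref{lyap}) it stays there while $r^2\le\beta$. For $r^2\geq\beta$ we use continuous dependence near the constant solution.
\end{proof}

\begin{lemma}\label{zeros}
Let $p\ne2$ and $n<N^*(p)$. Put $j=1$ if $p<2$, and $j=2$ if $p>2$. There are $R>0$ and a sequence $\alpha_k\to\infty$ for which $Y$ has at least $j$ zeros with $r<R$.
\end{lemma}
\begin{proof}
The pair $(Z-a,Y)$ solves the linear system
$$\frac{d}{ds}(Z-a)=qZ\,Y,\qquad \dot Y=\Big(\frac{r^2}2-Y-\beta\Big)Y-(Y+\beta)(Z-a),$$
whose coefficients converge by Lemma \ref{large}. We divide the pair by its norm at $s=0$. Along a sequence $\alpha_k\to\infty$ it converges locally uniformly to a nontrivial solution of the limit system. The second component $P$ of the limit is not identically zero, and
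$$\mathcal LP:=\ddot P+\Big(\beta-\frac{r^2}{2}\Big)\dot P+(p\beta-r^2)P=0 .$$
The zeros of $P$ are simple, so it suffices to find $j$ of them.

If $\beta<4p$, the equation $\ddot P+\beta\dot P+p\beta P=0$ has nonreal characteristic roots. By Sturm comparison near $s=-\infty$, $P$ has infinitely many zeros.

Let $\beta\ge4p$. Then $\beta>4j$, and the assumption $n<N^*(p)$ says that
$$\Lambda:=4j^2-(2j-p)\beta>0.$$
Take $g=r^{-2}$ if $j=1$, and $g=r^{-2}-(2\beta-12)r^{-4}$ if $j=2$. From
$$\mathcal Lr^{-k}=(k^2-\beta k+p\beta)r^{-k}+(k/2-1)r^{2-k}$$
we get $\mathcal Lg=\Lambda g$. The function $g$ has $j$ nodal intervals.

Suppose that $P$ has no zero in one of these open intervals. Changing signs, we may assume that $P,g>0$ there. With $\varpi=r^\beta e^{-r^2/4}$ and $W=\varpi(g\dot P-\dot gP)$, we have
$$\dot W=-\Lambda\varpi gP<0,\qquad \frac{d}{ds}\frac Pg=\frac{W}{\varpi g^2}.$$
The integral $\int ds/(\varpi g^2)$ diverges at both ends of the interval; at $-\infty$ this follows from $\beta>4j$. If $W<0$ somewhere, then $P/g\to-\infty$ at the right end. If $W>0$ somewhere, then $P/g\to-\infty$ at the left end. Both are impossible, so $P$ vanishes in each nodal interval.
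\end{proof}

\section{Constructing a profile}\label{s3}

\begin{proposition}\label{profile}
If $p'<n<N^*(p)$, there exists a profile. If $p<2$, it can be chosen with $Y<a$.
\end{proposition}
\begin{proof}
\emph{Case 1: $p=2$.} Here $n\ge3$, and we take the explicit profile of \cite{B},
$$U=\frac{4(n-2)(2n+r^2)}{(2(n-2)+r^2)^2},\qquad E=\frac{4r}{2(n-2)+r^2}.$$

\emph{Case 2: $p<2$.} Let $s^0_\alpha\le\infty$ be the first zero of $Y$. We define $H=Y-a+Z/p$, which satisfies
\begin{equation}\label{H}
\dot H=\frac{r^2}{2}Y-(Y+\beta)H-\frac\beta aZ,\qquad H(-\infty)=0 .
\end{equation}
We first show that for each $\alpha_0>0$ there is $r_0>0$ such that
\begin{equation}\label{start}
H<0\quad\mbox{if }\alpha\ge\alpha_0,\ r\le r_0\mbox{ and }s\le s_\alpha^0 .
\end{equation}
The function $Q=Y+Z-a$ satisfies $\dot Q=(r^2/2+qZ)Y-(Y+\beta)Q$. So $Q>0$ for $s<s^0_\alpha$, by (\ref{star}). Hence $\dot Z\ge qZ(a-Z)$, which gives $1/Z\le1/a+1/(\alpha r^p)$. Together with (\ref{up}) and $p<2$, this yields
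$$\frac{r^2Y}{2Z}\le\frac12\Big(a+\frac{r^2}2\Big)\Big(\frac{r^2}a+\frac{r^{2-p}}{\alpha_0}\Big)<\frac\beta a$$
for $r\le r_0$, if $r_0$ is small. Now (\ref{start}) follows from (\ref{H}) and (\ref{star}).

Consider the disjoint sets
\begin{align*}
\mathcal A_+&=\{\alpha:\ H>0\mbox{ at some }s<s_\alpha^0\},\\
\mathcal A_-&=\{\alpha:\ s_\alpha^0<\infty\mbox{ and }H<0\mbox{ on }(-\infty,s^0_\alpha]\}.
\end{align*}
They are open, by continuous dependence, (\ref{start}) and the simplicity of the zeros of $Y$. Lemma \ref{small} with $Z_0=ap$ shows that $\mathcal A_+$ contains all small $\alpha$. By Lemma \ref{large}, $H\to-a+a/p<0$ uniformly for $r_0\le r\le R$ as $\alpha\to\infty$. With (\ref{start}) and Lemma \ref{zeros}, this gives $\alpha_k\in\mathcal A_-$ for large $k$. Since $(0,\infty)$ is connected, some $\alpha$ lies in neither set. For this $\alpha$ we have $H\le0$ on $(-\infty,s^0_\alpha)$.

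Suppose that $H=0$ at some $s<s_\alpha^0$. This point is a maximum of $H$, so $\dot H=0$ there. Consequently, at this point,
$$\dot Y=-\frac{YZ}a,\qquad \frac\beta aZ=\frac{r^2}2Y,\qquad \frac Za=q(a-Y).$$
Differentiating (\ref{H}), we obtain
$$\ddot H=r^2Y+\frac{r^2}{2}\dot Y-\frac\beta aqYZ=\frac{r^2Y}{2}\Big(2-\frac Za-qY\Big)=\frac{2-p}{2}\,r^2Y>0,$$
a contradiction. So $H<0$ on $(-\infty,s_\alpha^0)$.

If $s_\alpha^0<\infty$, then $H(s^0_\alpha)=0$, because $\alpha\notin\mathcal A_-$. But (\ref{H}) gives $\dot H(s_\alpha^0)<0$, so $H>0$ just before $s^0_\alpha$, which is false. Hence $Y>0$ and $H<0$ on $\R$. Therefore $Y<a$ and $Z<ap$, and Lemma \ref{bounded} applies.

\emph{Case 3: $p>2$.} Put $c=\min\{1,\beta\}/2$ and $Z_0=(a+2)e^q$, and fix $R_0$ with $cR_0^2>2\beta(a+1)$. We claim that
\begin{equation}\label{escape}
\begin{array}{c}
\mbox{if $Z\ge Z_0$ at some $r\ge R_0$, and $Y>0$ up to that point,}\\
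\mbox{then $Y$ has at most one zero.}
\end{array}
\end{equation}
Indeed, at a first zero of $Y$ we have $Z\ge Z_0$. While $Z\ge a+1$ and $-c\le Y\le0$, we have $\dot Y\le-\beta/4$. So $Y$ reaches $-c$ within an $s$-interval of length at most $2$, on which $Z\ge Z_0e^{-2qc}>a+1$. Moreover, $\dot Y\le-cr^2/2+\beta(a+1)<0$ wherever $Y=-c$ and $r\ge R_0$. Thus $Y$ stays below $-c$ afterwards, and (\ref{escape}) follows.

Let $\mathcal B$ be the open set of those $\alpha$ for which $Y$ has at least two zeros in $(-\infty,s_\alpha)$. It is nonempty by Lemma \ref{zeros}. It contains no small $\alpha$, by Lemma \ref{small} and (\ref{escape}). Take $\alpha=\inf\mathcal B>0$, so that $\alpha\notin\mathcal B$.

If $s_\alpha<\infty$, then $Y$ crosses $-\beta$ transversally after exactly one zero. The same then holds for nearby parameters, contrary to the choice of $\alpha$. So $s_\alpha=\infty$. If $Z$ is unbounded, then $Y$ has no zero, since $Z$ would decrease after it. The hypothesis of (\ref{escape}) then holds for all nearby parameters, again a contradiction. Thus $Z$ is bounded, and Lemma \ref{bounded} applies.
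\end{proof}

The next result is not used in the proof of the theorems. Notice that $Y\le a$ means that $E/r$ is nonincreasing, which is the case whenever $U$ is nonincreasing.

\begin{proposition}\label{sharp}
Let $1<p<2$ and $n>p'$. A profile with $Y\le a$ exists if and only if $n<N^*(p)$.
\end{proposition}
\begin{proof}
Suppose that $(2-p)\beta\ge4$ and that such a profile exists. Then $Z$ has a finite positive limit, and $Y\to0$ by Lemma \ref{bounded}. Let $s_1$ be the supremum of those $s$ up to which $Y>0$ and $H\le0$. By (\ref{start}), $s_1>-\infty$.

Put $k=2/\beta-q\in(-q,1)$ and $D=\dot Y/Y+2+kY$. Differentiating, and eliminating $r^2$ by means of (\ref{ZY}), we find
\begin{align*}
\dot D={}&\Big(2+(k-1)Y+\frac{\beta(Z-a)}{Y}\Big)D\\
&+(2-p)\beta-4+Y\big(4-4k+k(1-k)Y-qZ\big).
\end{align*}
For $s<s_1$ we have $qZ\le p^2-pqY$. Also $k(1-k)\ge-pq$ and $4-4k\ge6p-4>p^2$. So the second line is positive. Since $D(-\infty)=2-p+2a/\beta>0$, it follows that $D>0$ for $s<s_1$. This means that $r^2YZ^{k/q}$ increases there.

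If $s_1=\infty$, then (\ref{ZY}) gives $\beta(Z-a)/Y=r^2/2-D+O(1)$, so that $\dot D\ge(r^2/2-D-C)D$. Hence $D\to\infty$, which contradicts $Y\to0$. So $s_1<\infty$, and $Y(s_1)>0$ by the monotonicity just proved. Therefore $\Gamma=H/Z$ satisfies $\Gamma>0$ and $\dot\Gamma>0$ at some point where $Y>0$. From (\ref{ZY}) and (\ref{H}),
\begin{align*}
\dot\Gamma&=\frac{r^2Y}{2Z}-(pY+\beta)\Gamma-\frac\beta a,\\
\ddot\Gamma&=\Big(\frac{r^2}2-pY-\beta-pH\Big)\dot\Gamma+(2-p)\frac{r^2Y}{2Z}+pqY(a-Y)\Gamma .
\end{align*}
By the second identity, $\dot\Gamma$ stays positive while $Y>0$. By the first, $Y$ cannot vanish while $\Gamma,\dot\Gamma\ge0$. Hence $\ddot\Gamma\ge\dot\Gamma>0$ for large $s$, and $\Gamma$ is unbounded, a contradiction. The converse is Proposition \ref{profile}.
\end{proof}

\section{A priori estimates and solvability of the linearized problem}\label{s4}

We fix a profile $U$. For $T\in(0,1]$, $\xi\in\R^n$ and $0\le t<T$ we set
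$$\ell=\sqrt{T-t},\qquad \lambda=\sqrt{|\xi|^2+\ell^2},\qquad \omega=\Big(\frac{\lambda}{|\xi|}\Big)^{\mu},$$
where $\mu=1-\theta$ and $\theta=\frac12\min\{1,q\}$. We also fix $\sigma$ with
\begin{equation}\label{sigma}
0<2\sigma<\min\{1,\delta\}/q .
\end{equation}
In particular $2\sigma<1$ and $1<a-2\sigma<n$. From now on, constants $C$ do not depend on $T$ unless we say so.

Let
$$K\phi(\xi)=-\frac1{|S^{n-1}|}\int_{\R^n}\frac{\xi-\xi'}{|\xi-\xi'|^n}\phi(\xi')d\xi'$$
be the gradient of the Newtonian potential. We shall use the elementary bound
\begin{equation}\label{riesz}
\int_{\R^n}|\xi-\xi'|^{1-n}\lambda(\xi',t)^{-b}d\xi'\le C\lambda(\xi,t)^{1-b},\qquad 1<b<n .
\end{equation}
Define $u_*=\ell^{-a}U(|\xi|/\ell)$ and $E_*=Ku_*=-\ell^{1-a}E(|\xi|/\ell)\,\xi/|\xi|$. Then
\begin{equation}\label{size}
u_*\asymp\lambda^{-a},\qquad |E_*|\asymp|\xi|\lambda^{-a},
\end{equation}
where $\asymp$ denotes a two-sided bound with positive constants. Taking the divergence of (\ref{ode}), regarded as an identity between radial fields, we obtain
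\begin{equation}\label{ustar}
\partial_tu_*=\Delta u_*-\dv(u_*F(E_*))
\end{equation}
in the sense of distributions.

The linearization of the flux is
$$B\phi=\phi F(E_*)+u_*DF(E_*)K\phi .$$
Since $q-1\ge-\mu$, (\ref{size}) gives
\begin{equation}\label{coef}
|F(E_*)|\le C\lambda^{-1},\qquad u_*|DF(E_*)|\le C\omega\lambda^{-2}.
\end{equation}
Hence, at any fixed time and for $1<b<n$,
\begin{equation}\label{B}
|\phi|\le\lambda^{-b}\quad\Longrightarrow\quad|B\phi|\le C\omega\lambda^{-b-1}.
\end{equation}
Finally, for a vector field $G$ we write
$$\D G(t)=-\int_0^t\dv e^{(t-s)\Delta}G(s)\,ds .$$

\begin{lemma}\label{heat}
Let $b\ge0$ and $0\le s<t<T$.
\begin{itemize}
\item[(i)] $e^{(t-s)\Delta}\lambda(s)^{-b}\le C\lambda(t)^{-b}$.
\item[(ii)] If $|G(s)|\le\omega(s)\lambda(s)^{-b}$, then
$$|\dv e^{(t-s)\Delta}G(s)|\le C(t-s)^{-\frac{1+\mu}2}\ell(s)^\mu\lambda(t)^{-b}.$$
\item[(iii)] If $0<\gamma\le\theta$ and $|G|\le\omega\ell^{\gamma-1}\lambda^{-b}$, then $|\D G|\le CT^{\gamma/2}\lambda^{-b}$.
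\item[(iv)] The functions $\D G$ with $|G|\le\omega$ are equicontinuous on $\R^n\times[0,T']$, for each $T'<T$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\lambda(\xi',s)\ge\ell(s)\ge\sqrt{t-s}$, we have
$$\lambda(\xi,t)\le\lambda(\xi,s)\le\lambda(\xi',s)\Big(1+\frac{|\xi-\xi'|}{\sqrt{t-s}}\Big).$$
Any power of the last factor is absorbed by the Gaussian, which proves (i). For (ii) we use in addition $\omega\le1+(\ell/|\xi|)^\mu$ and
$$\tau^{-n/2}\int_{\R^n} e^{-|\xi-\xi'|^2/(8\tau)}|\xi'|^{-\mu}d\xi'\le C\tau^{-\mu/2}.$$
In (iii) we have $\mu+\gamma\le1$, so that $\ell(s)^{\mu+\gamma-1}\le(t-s)^{(\mu+\gamma-1)/2}$. It remains to integrate $(t-s)^{\gamma/2-1}$ over $(0,t)$. For (iv), the part of the integral with $t-s<\tau$ is $O(\tau^{(1-\mu)/2})$ by (ii). The remaining part is uniformly continuous, with a modulus depending only on $\tau$, by the smoothness of the heat kernel.
\end{proof}

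\begin{proposition}\label{linear}
There are $\gamma\in(0,\theta\sigma]$ and a finite dimensional space $V\subset C_c^\infty(\R^n)$, both independent of $T$, with the following property. If $G$ is measurable and
\begin{equation}\label{Gb}
|G|\le A\,\omega\,\ell^{\gamma-1}\lambda^{-a+\sigma}\quad\mbox{in }\R^n\times[0,T),
\end{equation}
then there is exactly one continuous function $\varphi$ such that
\begin{equation}\label{lin}
\begin{array}{c}
\varphi=e^{t\Delta}\varphi(0)+\D(B\varphi+G),\\[2mm]
\varphi(\sqrt T\,\cdot,0)\in V,\qquad \sup\,\ell^{\sigma-\gamma}\lambda^{a-2\sigma}|\varphi|<\infty .
\end{array}
\end{equation}
It satisfies
\begin{equation}\label{two}
|\varphi|\le CA\,\ell^{\gamma-\sigma}\lambda^{-a+2\sigma}\qquad\mbox{and}\qquad|\varphi|\le CA\,T^{\gamma/2}\lambda^{-a+\sigma}.
\end{equation}
\end{proposition}
\begin{proof}
Put $b=a-2\sigma$. Let $\mathcal X$ be the space of continuous functions $\Phi$ such that $\langle y\rangle^b\Phi(y)\to0$ at infinity, with the norm $\|\Phi\|=\sup\langle y\rangle^b|\Phi|$. Notice that $C_c^\infty(\R^n)$ is dense in $\mathcal X$.

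\emph{Step 1: one time step.} Let $T=1$ and $0\le t\le3/4$, so that $\lambda\asymp\langle\xi\rangle$. Let $\Phi\in\mathcal X$ and $|G|\le A'\omega\lambda^{-a+\sigma}$. By (\ref{B}) and Lemma \ref{heat}(ii), the equation
$$\varphi=e^{t\Delta}\Phi+\D(B\varphi+G)$$
is a Volterra equation with an integrable kernel, for the norm $\|\cdot\|$. It has a unique solution which is bounded in that norm. Moreover,
\begin{equation}\label{step}
\|\varphi(t)\|\le C(\|\Phi\|+A'),\qquad|\varphi-e^{t\Delta}\Phi|\le C(\|\Phi\|+A')\langle\xi\rangle^{-b-\sigma}.
\end{equation}
In particular $\varphi(t)\in\mathcal X$. For $G=0$ we define
$$S\Phi=2^{-a}\varphi(\cdot/2,3/4),\qquad S_0\Phi=2^{-a}(e^{\frac34\Delta}\Phi)(\cdot/2).$$
By (\ref{step}), Lemma \ref{heat}(iv) and the Arzel\`a--Ascoli theorem, $S-S_0$ is compact on $\mathcal X$. Since $S_0^j\Phi=2^{-ja}(e^{(1-4^{-j})\Delta}\Phi)(2^{-j}\cdot)$, Lemma \ref{heat}(i) gives $\|S_0^j\|\le C2^{-2\sigma j}$.

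\emph{Step 2: a spectral gap.} By the analytic Fredholm theorem, the spectrum of $S$ in $\{|z|>2^{-2\sigma}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. We choose $\gamma\in(0,\theta\sigma]$ so that the circle $|z|=z_0:=2^{-\sigma-\gamma}$ does not meet the spectrum. Let $\Pi$ be the Riesz projection for the part of the spectrum outside this circle. It is real and has finite rank. There are $z_-<z_0<z_+$ such that
\begin{equation}\label{dich}
\|S^j(I-\Pi)\|\le Cz_-^j,\qquad\|S^{-j}\Pi\|\le Cz_+^{-j},\qquad j\ge0,
\end{equation}
where $S^{-1}$ is the inverse on $\Pi\mathcal X$. The subspace $\Pi C_c^\infty$ is dense in the finite dimensional space $\Pi\mathcal X$, so the two are equal. We choose $V\subset C_c^\infty$ such that $\Pi:V\to\Pi\mathcal X$ is bijective.

\emph{Step 3: the choice of $\varphi(0)$.} Let $T\in(0,1]$, $\ell_j=2^{-j}\sqrt T$ and $t_j=T-\ell_j^2$. The rescaling
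$$\varphi\mapsto\ell_j^a\varphi(\ell_jy,t_j+\ell_j^2\tau),\qquad G\mapsto\ell_j^{a+1}G(\ell_jy,t_j+\ell_j^2\tau)$$
turns the equation on $[t_j,t_{j+1}]$ into that of Step 1, with $A'\le CA\ell_j^{\sigma+\gamma}$. So each $\varphi(0)\in\mathcal X$ generates a solution on $[0,T)$, and $\Phi_j=\ell_j^a\varphi(\ell_j\cdot,t_j)$ satisfies
$$\Phi_{j+1}=S\Phi_j+g_j,\qquad\|g_j\|\le CA\ell_0^{\sigma+\gamma}z_0^j,$$
where $g_j\in\mathcal X$ depends only on $G$. We take the element $\Phi_0\in V$ with
$$\Pi\Phi_0=-\sum_{i\ge0}S^{-i-1}\Pi g_i.$$
Then $\|\Phi_0\|\le CA\ell_0^{\sigma+\gamma}$ and
$$\Phi_j=S^j(I-\Pi)\Phi_0+\sum_{i<j}S^{j-1-i}(I-\Pi)g_i-\sum_{i\ge j}S^{j-1-i}\Pi g_i .$$
By (\ref{dich}), $\|\Phi_j\|\le CA\ell_j^{\sigma+\gamma}$. With (\ref{step}), this gives the first bound in (\ref{two}).

For uniqueness, let $\varphi$ satisfy (\ref{lin}) with $G=0$. Then $\|S^j\Phi_0\|=O(z_0^j)$. By (\ref{dich}) we get $\Pi\Phi_0=0$, and so $\Phi_0=0$.

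\emph{Step 4: the second bound.} By the first bound, (\ref{B}) and $\lambda\ge\ell$,
$$|B\varphi|\le CA\,\omega\,\ell^{\gamma-\sigma}\lambda^{-a+2\sigma-1}\le CA\,\omega\,\ell^{\gamma-1}\lambda^{-a+\sigma}.$$
The function $\varphi(0)$ is supported in $|\xi|\le C\sqrt T$, where $\lambda\le C\ell$. So the first bound also gives $|\varphi(0)|\le CAT^{\gamma/2}\lambda(0)^{-a+\sigma}$. We conclude by applying Lemma \ref{heat}(i) and (iii) to (\ref{lin}).
\end{proof}

\section{A fixed point problem in the bounded domain}\label{s5}

We use two classical facts about a smooth bounded domain.
\begin{itemize}
\item[(G)] The Neumann Green function of $-\Delta$ satisfies $|\nabla_x\mathcal G(x,\tilde x)|\le C|x-\tilde x|^{1-N}$.
\item[(H)] Let $f_0,f_1$ be bounded, $\psi_0\in C^1(\overline\Omega)$ and $T\le1$. The problem $\psi_t=\Delta\psi-\dv f_1+f_0$, $\psi(0)=\psi_0$, with zero total flux on $\partial\Omega$, has a unique bounded weak solution. It belongs to $L^2(0,T;H^1(\Omega))$, it is H\"older continuous on $\overline\Omega\times[0,T]$ with a bound depending only on the norms of the data, and
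$$\|\psi\|_\infty\le\|\psi_0\|_\infty+C\sqrt T\,(\|f_0\|_\infty+\|f_1\|_\infty).$$
\end{itemize}

We introduce coordinates $\xi\in\R^n$ and a weight $\kappa$ near each orbit of $\Sigma$. If $d=0$ and the orbit is $\{x_0\}$, we put $\xi=x-x_0$ and $\kappa=1$. If $d\ge1$, we put
$$\xi=(x'-x_0',\,|x''|-R),\qquad\kappa=(1+\xi_n/R)^d .$$
Let $\rho\le1/6$ be so small that the tubes $\{|\xi|\le6\rho\}$ are disjoint, lie in $\Omega$, avoid $\{x''=0\}$ if $d\ge1$, and satisfy $1/2\le\kappa\le2$.

In a tube, invariant functions are functions of $\xi$, and equivariant vector fields are $\R^n$-valued functions of $\xi$. This identification preserves lengths and gradients, and it commutes with $\F$. Moreover, $dx$ becomes a constant multiple of $\kappa\,d\xi$, and
$$\dv_xJ=\kappa^{-1}\dv_\xi(\kappa J).$$
For $k=1,2,3$, let $0\le\eta_k\le1$ be a smooth function of $\xi$, equal to $1$ for $|\xi|\le(2k-1)\rho$ and supported in $|\xi|<2k\rho$. We write $\eta=\eta_1$. The objects $\xi,\kappa,\eta_k$, and $\varphi,h,G,\mathcal J$ below, are defined once for each orbit. We omit the index of the orbit. In formulas on $\Omega$, the terms containing $\eta$ are summed over the orbits.

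Let $\mathcal Q$ be the set of pairs $(\varphi,\psi)$, continuous on $\R^n\times[0,T)$ and on $\overline\Omega\times[0,T)$ respectively, such that $\psi$ is invariant and
$$|\varphi|\le\lambda^{-a+\sigma},\qquad|\psi|\le2\|w\|_\infty .$$
It is closed and convex in the Fr\'echet topology of locally uniform convergence. Given $(\varphi,\psi)\in\mathcal Q$, we define
\begin{equation}\label{ansatz}
h=u_*+\varphi,\qquad u=\kappa^{-1}\eta h+\psi,\qquad c_\varphi=1-\frac{1}{M|\Omega|}\int_\Omega\kappa^{-1}\eta h(\cdot,0)\,dx .
\end{equation}
In the tubes $|h|\le C|\xi|^{-a}$, with $C$ independent of $\rho$. Hence $\|\kappa^{-1}\eta h(\cdot,0)\|_{L^m(\Omega)}\le C\rho^{n/m-a}$. Since $m<n/a$, we can fix $\rho$, independently of $T$, so that on all of $\mathcal Q$
\begin{equation}\label{close}
|c_\varphi-1|\le\frac12,\qquad\|\kappa^{-1}\eta h(\cdot,0)+c_\varphi w-w\|_{L^m(\Omega)}<\varepsilon .
\end{equation}
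From now on, constants may depend on $\rho$, but not on $T$ or on the element of $\mathcal Q$.

Let $\bar u(t)$ be the mean of $u(\cdot,t)$. Let $v$ be the solution with zero mean of $-\Delta v=u-\bar u$, $\partial_\nu v=0$. It is invariant. We put $J=u\F(\nabla v)$.

\begin{lemma}\label{field}
Outside the tubes $\{|\xi|<\rho\}$ we have $|\nabla v|\le C$. For $|\xi|\le4\rho$ we have
$$|\nabla v-Kh|\le C\lambda^{1-a+2\sigma}.$$
\end{lemma}
\begin{proof}
We have $|u|\le C\lambda^{-a}$ in the tubes and $|u|\le C$ elsewhere. Hence $|\bar u|\le C$. If $x$ and $\tilde x$ lie in the same tube and $d\ge1$, then
$$|x-\tilde x|^2=|\xi-\tilde\xi|^2+|x''||\tilde x''|\left|\frac{x''}{|x''|}-\frac{\tilde x''}{|\tilde x''|}\right|^2 .$$
Since $N-1>d$, the average of $|x-\tilde x|^{1-N}$ over the orbit of $\tilde x$ is at most $C|\xi-\tilde\xi|^{1-n}$. This is trivially true also for $d=0$. So (G) and (\ref{riesz}) give $|\nabla v|\le C\lambda^{1-a}$ for $|\xi|\le6\rho$, and $|\nabla v|\le C$ outside these tubes. The first assertion follows.

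In a tube,
$$-\Delta_\xi v=u-\bar u+\nabla\log\kappa\cdot\nabla v .$$
After subtracting a function of $t$ from $v$, we may assume that $|v|\le C$ for $5\rho\le|\xi|\le6\rho$. Write $-\Delta_\xi(\eta_3v)=h+\mathcal R$ in $\R^n$. Since $|\kappa^{-1}-1|\le C|\xi|$, we have $|\mathcal R|\le C\lambda^{1-a}$ for $|\xi|\le6\rho$. For $|\xi|>6\rho$ we have $\mathcal R=-h$. Hence $|\mathcal R|\le C\lambda^{-a+2\sigma}$ in all of $\R^n$. As $\eta_3v$ has compact support, $\nabla(\eta_3v)=Kh+K\mathcal R$, and (\ref{riesz}) ends the proof.
\end{proof}

The source of the inner problem is
\begin{equation}\label{G}
G=\eta_2\big(\kappa J+h\nabla\log\kappa-u_*F(E_*)-B\varphi\big).
\end{equation}

\begin{lemma}\label{source}
The field $G$ satisfies (\ref{Gb}), with $A$ independent of $T$ and of $(\varphi,\psi)\in\mathcal Q$.
\end{lemma}
\begin{proof}
For $X\ne0$ and $X'$ in a bounded set we have
\begin{equation}\label{taylor}
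\begin{array}{rcl}
|F(X+X')-F(X)|&\le&C|X'|^\theta,\\[1mm]
|F(X+X')-F(X)-DF(X)X'|&\le&C|X|^{-\mu}|X'|^{1+\theta}.
\end{array}
\end{equation}
The first inequality is the H\"older continuity of $F$. In the second, the left hand side is at most $C|X|^{q-2}|X'|^2$ if $|X'|\le|X|/2$, and at most $C(|X'|^q+|X|^{q-1}|X'|)$ otherwise. Both bounds suffice, because $q\ge2\theta$.

Let $|\xi|\le4\rho$, so that $\lambda\le C$. Put $\phi=\kappa u-u_*$ and $e=\nabla v-E_*$. By (\ref{ansatz}), (\ref{riesz}) and Lemma \ref{field},
$$|\phi-\varphi|\le C,\qquad|\phi|\le C\lambda^{-a+\sigma},$$
$$|e-K\varphi|\le C\lambda^{1-a+2\sigma},\qquad|e|\le C\lambda^{1-a+\sigma}.$$
The bracket in (\ref{G}) is the sum of the following six terms:
$$
\begin{array}{ll}
I_1=u_*\big[F(E_*+e)-F(E_*)-DF(E_*)e\big],&I_2=\phi\big[F(E_*+e)-F(E_*)\big],\\[2mm]
I_3=u_*DF(E_*)(e-K\varphi),&I_4=(\phi-\varphi)F(E_*),\\[2mm]
I_5=\kappa u\,(\F-F)(\nabla v),&I_6=h\nabla\log\kappa .
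\end{array}
$$
We apply (\ref{taylor}) with $X=\lambda^{a-1}E_*$ and $X'=\lambda^{a-1}e$. Here $|X|\asymp|\xi|/\lambda$, $|X'|\le C\lambda^\sigma$ and $F(\lambda^{1-a}X)=\lambda^{-1}F(X)$. It follows that
$$|I_1|+|I_2|\le C\omega\lambda^{-a-1+\sigma+\theta\sigma}.$$
By (\ref{coef}) and (\ref{F}),
$$|I_3|\le C\omega\lambda^{-a-1+2\sigma},\quad|I_4|\le C\lambda^{-1},\quad|I_5|\le C\lambda^{-a-1+\delta/q},\quad|I_6|\le C\lambda^{-a}.$$
In view of (\ref{sigma}) and $\gamma\le\theta\sigma$, we obtain
$$|G|\le C\omega\lambda^{-a+\sigma}\lambda^{\gamma-1}\le C\omega\lambda^{-a+\sigma}\ell^{\gamma-1}.\qedhere$$
\end{proof}

Let $\mathcal J=u_*F(E_*)+B\varphi+G$. By (\ref{G}),
\begin{equation}\label{JJ}
\mathcal J=\kappa J+h\nabla\log\kappa\qquad\mbox{for }|\xi|\le3\rho .
\end{equation}
The sources of the outer problem are
$$f_1=(1-\eta)J-2\kappa^{-1}h\nabla\eta,\qquad f_0=-\kappa^{-1}\big(h\Delta_\xi\eta+\mathcal J\cdot\nabla\eta\big).$$
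They vanish for $|\xi|<\rho$. So $|f_0|+|f_1|\le C$, by Lemma \ref{field} and (\ref{JJ}).

We define $\mathcal T(\varphi,\psi)=(\tilde\varphi,\tilde\psi)$ as follows. The function $\tilde\varphi$ is given by Proposition \ref{linear} for the field (\ref{G}). The function $\tilde\psi$ is given by (H) for the sources $f_0,f_1$ and the initial datum $c_\varphi w$.

\begin{lemma}\label{fixed}
For all small $T$, the map $\mathcal T$ has a fixed point in $\mathcal Q$.
\end{lemma}
\begin{proof}
By (\ref{two}), Lemma \ref{source}, (H) and (\ref{close}),
\begin{equation}\label{self}
|\tilde\varphi|\le CT^{\gamma/2}\lambda^{-a+\sigma},\qquad|\tilde\psi|\le\frac32\|w\|_\infty+C\sqrt T .
\end{equation}
Also, $\tilde\psi$ is invariant, by uniqueness. So $\mathcal T(\mathcal Q)\subset\mathcal Q$ for small $T$. We fix such a $T$.

The data $\tilde\varphi(0)$ lie in a bounded subset of a finite dimensional space of test functions. For $t\le T'<T$ we have $|B\tilde\varphi+G|\le C(T,T')\,\omega$. Hence $\mathcal T(\mathcal Q)$ is relatively compact, by Lemma \ref{heat}(iv) and (H).

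Let $(\varphi_k,\psi_k)\to(\varphi,\psi)$ in $\mathcal Q$. By dominated convergence, $c_{\varphi_k}$ converges, and $K\varphi_k$ and $\nabla v_k$ converge pointwise. So the corresponding sources $G$, $f_0$, $f_1$ converge almost everywhere, with uniform bounds. Any limit point of $\mathcal T(\varphi_k,\psi_k)$ therefore solves the two linear problems associated with $(\varphi,\psi)$. The last condition in (\ref{lin}) passes to the limit thanks to (\ref{two}). By uniqueness, the limit point is $\mathcal T(\varphi,\psi)$. Thus $\mathcal T$ is continuous, and the Schauder--Tychonoff theorem applies.
\end{proof}

\section{Blow up of solutions. Proof of Theorems \ref{t1} and \ref{t2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $U$ be given by Proposition \ref{profile}. Take $T<\varepsilon$ small and a fixed point $(\varphi,\psi)$ of $\mathcal T$, and define $u$ by (\ref{ansatz}).

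By (\ref{ustar}) and (\ref{lin}), $h_t=\Delta_\xi h-\dv_\xi\mathcal J$ in the sense of distributions. Hence
$$(\eta h)_t=\dv_\xi\big(\nabla(\eta h)-\eta\mathcal J-2h\nabla\eta\big)+h\Delta_\xi\eta+\mathcal J\cdot\nabla\eta .$$
Put $u_1=\kappa^{-1}\eta h$. By (\ref{JJ}), $\nabla(\eta h)-\eta\mathcal J=\kappa(\nabla u_1-\eta J)$. Dividing by $\kappa$, we get
$$\partial_tu_1=\Delta_xu_1-\dv_x\big(\eta J+2\kappa^{-1}h\nabla\eta\big)-f_0\qquad\mbox{in }\Omega\times(0,T).$$
We add the equation of $\psi$. The result is $u_t=\Delta u-\dv(u\F(\nabla v))$ in the weak sense, with zero total flux on the boundary and with initial datum
$$u_0=\kappa^{-1}\eta h(\cdot,0)+c_\varphi w\in C^1(\overline\Omega).$$

By the definition of $c_\varphi$, the mean of $u_0$ is $M$. The mass is conserved, so $\bar u\equiv M$ and $v$ solves the second equation of (\ref{sys}). By (\ref{close}), $\|u_0-w\|_{L^m(\Omega)}<\varepsilon$.

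By (\ref{size}) and (\ref{self}), $h>0$ in the tubes if $T$ is small, and so $u_0\ge0$. On each interval $[0,T']$ with $T'<T$, the function $u$ solves a linear equation with the bounded drift $\F(\nabla v)$, and it belongs to $L^2(0,T';H^1(\Omega))$ by (H). Testing with the negative part of $u$ and using Gronwall's lemma, we obtain $u\ge0$.

Finally, for $|\xi|\le\rho$ we have $\dist(x,\Sigma)=|\xi|$ and
$$|u-u_*|\le|\kappa^{-1}-1|\,|h|+|\varphi|+|\psi|\le C\lambda^{-a+\sigma}.$$
Elsewhere, both terms on the left hand side of (\ref{asym}) are bounded. This proves (\ref{asym}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By (\ref{asym}), the solution of Theorem \ref{t2} is bounded away from $\Sigma$ and tends to infinity at each point of $\Sigma$. Moreover,
$$(T-t)^{p'/2}\|u(t)\|_{L^\infty(\Omega)}\to\chi^{-1/(p-1)}\max U\qquad\mbox{as }t\to T .$$
For (a) we take $n=N$. The density statement follows because smooth nonnegative functions of mean $M$ are dense among the nonnegative functions of $L^m(\Omega)$ with that mean.

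For (b) we center the ball at the origin and take $w\equiv M$ and $n=\lfloor p'\rfloor+1$. Then $p'<n\le N$ and $n\le p'+1<N^*(p)$. The ball is invariant, so Theorem \ref{t2} applies, with $\Sigma$ any orbit contained in it.
\end{proof}

\end{document}
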